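# Exact entropic exponent of fractional vortices in honeycomb arrays of $p+ip$ and $d+id$ superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a honeycomb array of superconducting grains that break time-reversal symmetry, the degeneracy of the ground states produces an entropic force between vortices of charge $1/3$. Moore and Lee estimated the associated scaling dimension as $0.235$, using cylinders up to nine hexagons around, and suggested $2/9$ as one of several possibilities. This paper proves that on a cylinder of circumference $L$, a multiple of three, the dimension is $\Delta_L=2/9+2/(27\ln L)+o(1/\ln L)$. A vortex pair is shown to be equivalent, on the lattice, to a traceless $SU(3)$ twist of Baxter's three-color model. The dominant twisted state is identified and its eigenvalue is expanded, with no hypothesis on the Bethe roots and no appeal to conformal invariance.

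## I. Introduction

A grain of $p\pm ip$ or $d\pm id$ superconductor carries an Ising variable $\sigma=\pm1$, the sign of $T$-breaking, in addition to its phase. Moore and Lee [1] showed that in a Josephson array these variables act as a gauge field. On the honeycomb lattice the flux through a hexagon is

$$\Phi=\frac k6\sum_{\rm hexagon}\sigma\pmod 1,\tag{1}$$

with $k=1$ for $p\pm ip$ and $k=2$ for $d\pm id$. The unfrustrated configurations are those of Baxter's three-color model [2]. A hexagon with $\Phi=\pm1/3$ is a fractional vortex. Such vortices have since been studied in arrays [3] and in connection with charge-$6e$ superconductivity [4].

Two opposite vortices change the number of allowed Ising configurations, and so interact entropically. This interaction enters the scaling analysis of the superconducting transition in Ref. [1]. Its exponent was obtained there numerically, and an orbifold theory giving $2/9$ was put forward tentatively.

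The purpose of this paper is to determine the exponent. Take an infinitely long cylinder with $L=3n$ hexagons around it, and let neighboring hexagon centers be a unit distance apart. Let $p_L(r)$ be the number of configurations with two opposite vortices at axial separation $r\in\sqrt3\,\mathbb N$, relative to the number with none. We prove that $p_L(r)\,e^{2\pi\Delta_Lr/L}$ lies between two positive constants independent of $r$, where

$$\boxed{\;\Delta_L=\frac29+\frac{2}{27\ln L}+o\!\left(\frac1{\ln L}\right).\;}\tag{2}$$

This $\Delta_L$ is the quantity estimated in Table I of Ref. [1].

The three-color model has a known Bethe solution, also with a diagonal seam [2,5,6], and a Coulomb gas description [7]. Those works obtain exponents by assuming a root pattern or a continuum limit, and they do not treat the defects in (1). Our first step converts these defects into a diagonal seam. The analogous conversion is familiar for the antiperiodic $SU(2)$ chain [8]. Here it uses the known reduction rules for $SL(3)$ webs [9] and their positivity on an annulus [10].

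The remaining steps make the Bethe analysis rigorous. We continue in the anisotropy, following Yang and Yang [11] and later work on the six-vertex model [12]. The new difficulties are that the equations are nested, that the model sits at the isotropic point, and that the diagonal twist makes the matrix elements complex. The last computation uses an antisymmetry identity from the method of nonlinear integral equations [13]. Logarithmic corrections of the type in (2) are expected from a marginal operator [14].

Sections II and III map the vortex pair to an $SU(3)$ twist. Section IV shows that the dominant state undergoes no level crossing as the twist is turned on. Section V finds its Bethe roots, and Section VI controls their distribution. Section VII derives (2), and Section VIII summarizes.

## II. Fractional vortices as a color twist

Label the colors $1,2,3$ modulo 3. At a site with spin $\sigma$, let the color increase by $\sigma$ from each bond to the next in counterclockwise order. A circuit of a hexagon then shifts the color by $-\sum\sigma$, which vanishes modulo 3 exactly when $\Phi=0$. A spin configuration with two opposite vortices therefore corresponds to three colorings with a *seam*. The seam is a line joining the vortices, across which the colors are permuted cyclically.

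The cylinder consists of zigzag rings joined by rows of $L$ parallel bonds, and the colors on a row form a word of length $L$. Let $T_0$ count the colorings of a ring between two given words. Let $T_1$ do the same when the seam crosses one bond of the ring. Successive rings are mirror images, so $W_\eta=T_\eta^\dagger T_\eta$ advances a distance $\sqrt3$ along the axis. Write $\Lambda_\eta^2$ for the largest eigenvalue of $W_\eta$.

We leave the distant ends free, except that there is no color shift around them. Applied to the all-ones vector, $\Lambda_0^{-2m}W_0^m$ converges to a nonzero, nonnegative vector $\psi$. Hence

$$p_L(\sqrt3\,m)=\frac{\langle\psi|W_1^m|\psi\rangle}{\Lambda_0^{2m}\langle\psi|\psi\rangle}.$$

Section IV shows that $W_1$ has a strictly positive top eigenvector. This gives the two-sided bound on $p_L$, with

$$\Delta_L=\frac{L}{\sqrt3\,\pi}\ln\frac{\Lambda_0}{\Lambda_1}.\tag{3}$$

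The matrix $T_0$ conserves the number of bonds of each color, and $\Lambda_0$ is attained on *balanced* words, which have $n$ of each. Indeed, suppose one color exceeds another by at least two. Then an alternating path of these two colors joins the ends of the cylinder, and exchanging the colors along it reduces the difference by two. This map is at most $L$-to-one, so it cannot lower the exponential growth rate.

## III. A vortex pair: reduction to an $SU(3)$ twist

A *web* is a trivalent graph drawn on the cylinder without crossings, oriented so that every site is a source or a sink. Loops without sites are allowed. The honeycomb lattice is a web, with bonds directed from one sublattice to the other.

To evaluate a web, we sum over bond colors with a weight at each site and a matrix on each bond crossing the seam. Crossings in the opposite direction get the inverse matrix. We use two rules.

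- **Counting rule.** The site weight is $|\epsilon_{cde}|$. The seam matrix is the identity or the cyclic permutation.
- **$SU(3)$ rule.** The site weight is $\epsilon_{cde}$, read counterclockwise at sinks and clockwise at sources. The seam matrix is $g={\rm diag}(g_1,g_2,g_3)={\rm diag}(e^{-2\pi i\varphi},1,e^{2\pi i\varphi})$.

In both rules the site weight is invariant under the seam matrix, so the seam can be moved freely. Both rules also obey the following relations [9], as one checks by fixing the external colors:

- A contractible loop equals 3.
- A two-sided face equals twice a single bond.
- A four-sided face equals the sum of the two planar pairings of its legs.
- A loop around the cylinder equals the trace $x$ of the seam matrix.

These relations evaluate every closed web [10]. Close the cylinder to a sphere. For a connected component with sites, Euler's formula gives $\sum_{\rm faces}(6-\text{sides})=12$. The faces containing the two ends contribute at most 8, so some other face has two or four sides. It can be removed once any components inside it have been evaluated.

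By induction, a closed web has the value $F(x)$, where $F$ is a polynomial with nonnegative integer coefficients that is the same for both rules. The cyclic permutation has trace zero, while ${\rm tr}\,g=1+2\cos2\pi\varphi$. Therefore:

> On closed webs, counting without a seam agrees with the $SU(3)$ rule at $\varphi=0$, and counting with the cyclic seam agrees with it at $\varphi=1/3$. For $0\le\varphi\le1/3$, every closed web has a nonnegative value.

In particular, vortices on any two faces of a connected web on the sphere have the exact relative weight $F(0)/F(3)$.

## IV. The twisted chain: absence of level crossing

Webs with $L$ incoming and $L$ outgoing bonds act on words. Besides the ring $T$, we need the following webs:

- $U$ rotates the row by one bond through the seam.
- $e_j$ joins bonds $j$ and $j+1$ by an H-shaped web. The last one, $e_L$, is defined by rotation with $U$.
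- $|Y\rangle$ consists of $n$ sources, each emitting three consecutive bonds.

Set

$$H=\sum_{j=1}^Le_j,\qquad G=1+H,\qquad \Pi=\frac1{3L}\sum_{j=1}^{3L}U^j,\qquad |y\rangle=\Pi|Y\rangle .$$

In the $SU(3)$ rule we work on the space $\mathcal H$ of balanced words. There $e_j=1-P_{j,j+1}$ for $j<L$, where $P$ exchanges two colors, and $\Pi$ projects on $U=1$. We claim:

> For $0\le\varphi\le1/3$, the largest eigenvalue of $H$ on $\Pi\mathcal H$ is simple, and its eigenvector $\Omega$ is not orthogonal to $y$.

At $\varphi=0$, multiply each word by $(-1)^{\rm inversions}$. An adjacent exchange reverses this sign. The rotation $U$ preserves it, since it moves one letter past $2n$ unequal letters. So $H$ becomes nonnegative and irreducible, and $y$ acquires components of one sign. The Perron–Frobenius theorem gives the claim.

For $\varphi>0$ we use the positivity of webs instead. Write $A\succeq B$ if $A-B$ is a combination of webs with nonnegative coefficients. By Section III this implies $\langle y|A|y\rangle\ge\langle y|B|y\rangle$. Section III also gives $\langle y|y\rangle\ge\langle Y|Y\rangle/3L>0$.

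The square relation reads $e_1e_2e_1=e_1+|\epsilon\rangle\langle\epsilon|$, so $G^L\succeq|Y\rangle\langle Y|$. Define

$$A=\Pi G^L\Pi,\qquad B=A-\tfrac12|y\rangle\langle y|\ \succeq\ \tfrac12A .$$

Let $a_0$ be the largest eigenvalue of $A$. Then $a_0\ge\langle y|y\rangle$, so the spectrum of $B$ lies in $[-a_0/2,a_0]$. Any eigenvector of $B$ with eigenvalue $a_0$ must be orthogonal to $y$. Hence $\langle y|B^m|y\rangle=o(a_0^m)$.

If the claim fails, $A$ has a normalized top eigenvector $\phi$ orthogonal to $y$, and $B\phi=a_0\phi$. For any product $w$ of the $e_j$ and $U$, we have $\Pi w\Pi\preceq A^i\preceq2^iB^i$ for some $i$. For even $m$ it follows that

$$a_0^m|\langle\phi|w|y\rangle|^2\le\langle y|w^\dagger\Pi B^m\Pi w|y\rangle\le4^i\langle y|B^{m+2i}|y\rangle=o(a_0^m).$$

So $\phi$ is orthogonal to every $wy$.

These vectors span $\mathcal H$, however. The $e_j$ generate all permutations, and $U$ then supplies $g$ acting on a single bond. Since $g$ has distinct eigenvalues, the products $w$ generate all matrices on $\mathcal H$. This contradiction proves the claim.

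The ring $T$ commutes with $H$ and $U$ (see Section V), so $T^\dagger T\,\Omega=\Lambda(\varphi)^2\Omega$ for some $\Lambda(\varphi)\ge0$. The claim then gives

$$\frac{\|(T^\dagger T-\Lambda(\varphi)^2)\,G^my\|}{\|G^my\|}\to0\qquad(m\to\infty).$$

Both squared norms are combinations of closed webs. At $\varphi=0$ and $\varphi=1/3$, the same limit therefore holds in the counting rule.

In that rule $\Pi G\Pi$ is nonnegative with positive diagonal. Without a seam it is irreducible on balanced words. With the seam it is irreducible on all words, because $U$ changes one color. So the normalized vectors $G^my$ converge to a strictly positive eigenvector of $W_\eta$, whose eigenvalue must be the largest. We conclude that

$$\Lambda_0=\Lambda(0),\qquad\Lambda_1=\Lambda(1/3).\tag{4}$$

## V. Bethe roots: continuation from strong anisotropy

For $q=e^\gamma\ge1$, deform $e_j$ to

$$e|cc\rangle=0,\qquad e|cd\rangle=q^{{\rm sgn}(d-c)}|cd\rangle-|dc\rangle\quad(c\ne d).$$

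Put $a(v)=\sinh\gamma(v+1)/\sinh\gamma$ and $b(v)=\sinh\gamma v/\sinh\gamma$. Then $R(v)=P[a(v)-b(v)e]$ is the standard trigonometric $R$-matrix, and the operators $\tau(v)={\rm tr}_0\,g_0R_{0L}(v)\cdots R_{01}(v)$ commute. They satisfy

$$\tau(0)=U,\qquad H=L\cosh\gamma-\frac{\sinh\gamma}{\gamma}\,\tau'(0)U^{-1}.$$

At $\gamma=0$ we also have $\tau(-1)=T$.

Let $\Theta_m(\lambda)=\pi^{-1}\arctan[\tan\gamma\lambda/\tanh(m\gamma/2)]$, taken continuous and odd. At $\gamma=0$ it equals $\pi^{-1}\arctan(2\lambda/m)$. For roots $\lambda_{\alpha j}$ on two levels $\alpha=1,2$, with $n_1=2n$ and $n_2=n$ roots respectively, define

$$z_1(\lambda)=L\Theta_1(\lambda)-\sum_j\Theta_2(\lambda-\lambda_{1j})+\sum_j\Theta_1(\lambda-\lambda_{2j}),$$

$$z_2(\lambda)=\sum_j\Theta_1(\lambda-\lambda_{1j})-\sum_j\Theta_2(\lambda-\lambda_{2j}).$$

The Bethe equations are

$$z_\alpha(\lambda_{\alpha j})=j-\tfrac12(n_\alpha+1)+\varphi,\qquad j=1,\dots,n_\alpha.\tag{5}$$

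For $\gamma>0$ we have $z_\alpha(\lambda+\pi/\gamma)=z_\alpha(\lambda)+n_\alpha$. The roots of one level are thus automatically distinct modulo $\pi/\gamma$.

We use one result from the nested Bethe ansatz [15,16]. Suppose $\gamma>0$ and (5) has a real solution with nonzero Jacobian. Then $\tau(v)$ has an eigenvector in $\mathcal H$ with eigenvalue

$$t(v)=g_1a^L\frac{Q_1(v-\frac12)}{Q_1(v+\frac12)}+g_2b^L\frac{Q_1(v+\frac32)Q_2(v)}{Q_1(v+\frac12)Q_2(v+1)}+g_3b^L\frac{Q_2(v+2)}{Q_2(v+1)},\tag{6}$$

where $Q_\alpha(v)\propto\prod_j\sinh\gamma(v-i\lambda_{\alpha j})$. The vector is nonzero because its pairing with the dual Bethe vector is the Jacobian times a nonzero factor [16]. At $\gamma=0$, read $Q_\alpha=\prod_j(v-i\lambda_{\alpha j})$. This section proves:

> At $\gamma=0$ and $0\le\varphi\le1/3$, the eigenvalue of $\tau(v)$ on $\Omega$ is given by (6) for a real solution of (5).

Consider the open set of $(\gamma,\varphi)$ where the top eigenvalue of $H$ on $\Pi\mathcal H$ is simple. By Section IV it contains the segment $\gamma=0$, $0\le\varphi\le1/3$. It also contains the half-line $\varphi=0$, where the sign argument applies unchanged. For small $\gamma_0>0$ it therefore contains the path

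$$(\infty,0)\to(\gamma_0,0)\to(\gamma_0,1/3).$$

Near this path, let $t(v)$ denote the eigenvalue of $\tau(v)$ on the top eigenvector. It is real-analytic in $(\gamma,\varphi)$.

**Large $\gamma$.** In the variables $\gamma\lambda_{\alpha j}/\pi$, Eqs. (5) are a uniformly $C^1$-small perturbation of a linear system. The matrix of that system is a positive diagonal matrix plus a positive semidefinite matrix of rank one. Hence there is a unique solution, which is ordered and has nonzero Jacobian. At $\varphi=0$ it is symmetric under $\lambda\to-\lambda$.

Summing (5) gives $\sum_j\Theta_1(\lambda_{1j})=\varphi$, so the Bethe vector has $U=1$. Its eigenvalue of $H$ is

$$\sum_j\frac{2\sinh^2\gamma}{\cosh\gamma-\cos2\gamma\lambda_{1j}}\sim2nq .$$

Meanwhile $H/q$ tends to the diagonal operator that counts cyclic ascents of a word. Its maximum, $2n$, is attained only by the three rotations of $123123\cdots$, and exactly one combination of these has $U=1$. The Bethe vector is therefore the top eigenvector, on an open set of $(\gamma,\varphi)$.

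**Continuation.** Put $\bar t(v)=(-1)^L\,t(-1-v^*)^*$. For real roots, substituting (6) verifies the Baxter equation

$$g_3^3b^LQ_2(v+2)-g_3^2\,t\,Q_2(v+1)+g_3\,\bar t\,Q_2(v)-a^LQ_2(v-1)=0.\tag{7}$$

Regard (7) as a linear equation for $Q_2$ in the span of $e^{m\gamma v}$, $m=-n,-n+2,\dots,n$. As $v\to\infty$,

$$t/b^L\to q^n\sum_cg_c,\qquad \bar t/b^L\to q^{2n}\sum_cg_c^*.$$

By analyticity these limits hold all along the path.

If a solution has leading power $e^{m\gamma v}$, then $\prod_c(g_3q^m-g_cq^n)=0$, which forces $m=n$. The solution space thus has dimension at most one. It has dimension one on an open set, so the relevant minors vanish identically and the dimension is one everywhere. Normalized by its leading coefficient, $Q_2$ is analytic in $(\gamma,\varphi)$.

Given $Q_2$, Eq. (6) with its denominators cleared is linear in $Q_1$. Its leading power obeys $(q^m-q^{2n})(g_2q^m-g_1q^{2n})=0$, which forces $m=2n$. The same argument continues $Q_1$ analytically, and (6) persists.

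Now consider the parameter values near which the zeros of $Q_1$ and $Q_2$ form a real solution of (5). This set is open and nonempty. It is also closed, for the following reason. On compact parameter sets the roots stay bounded, because (5) is an invertible linear system plus bounded terms. At a limit point they still solve (5), so they are simple zeros and extend analytically. Their reality and Eqs. (5) then extend as analytic identities.

The real solution therefore continues along the whole path. Its ordering is preserved, and so is its symmetry at $\varphi=0$. In particular, $|\lambda_{\alpha j}|<\pi/2\gamma$ at $\varphi=0$.

**The limit $\gamma\to0$.** It remains to show that no root escapes to infinity. Suppose that along some sequence exactly the $m_\alpha$ largest roots of level $\alpha$ tend to $+\infty$, and add their equations. Terms linking two of these roots cancel. If every other $\Theta$ tends to $1/2$, the result is

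$$h:=m_1^2+m_2^2-m_1m_2=\varphi\,(m_1+m_2).\tag{8}$$

This is impossible for $\varphi\le1/3$, since $h\ge(m_1^2+m_2^2)/2\ge(m_1+m_2)/2$. Escape to $-\infty$ gives (8) with $-\varphi$. So all ordered solutions at $\gamma=0$, for $0\le\varphi\le1/3$, satisfy $\max|\lambda_{\alpha j}|<b_0$ for some $b_0=b_0(L)$. By compactness, no ordered solution at small $\gamma$ has $\max|\lambda_{\alpha j}|=b_0$.

Next let $\gamma\to0$ at $\varphi=0$. One kind of term need not tend to $1/2$: that linking an escaping root $\lambda$ to the mirror image $-\lambda'$ of an escaping root. Along a subsequence, $\Theta(\lambda+\lambda')\to\frac12+\delta$ with $0\le\delta\le\frac12$. Equation (8) becomes

$$h=\sum_{\text{same level}}\delta-\sum_{\text{different levels}}\delta .$$

The first sum has $m_1^2+m_2^2$ terms and is at most $h$. Equality requires $m_1=m_2$ and $\pi/\gamma-2\lambda\to0$ for every escaping root. But then the second sum is positive, which is a contradiction.

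Thus for small $\gamma_0$ the roots lie inside $(-b_0,b_0)$ at $\varphi=0$, and they cannot leave this interval as $\varphi$ increases. A subsequential limit $\gamma_0\to0$ proves the statement.

## VI. Root distribution: a uniform bound

From now on $\gamma=0$, and $C$ denotes constants independent of $L$. Define two-component functions by

$$N_\alpha(\lambda)=\tfrac12\sum_j{\rm sgn}(\lambda-\lambda_{\alpha j}),\qquad Z=z-\varphi,\qquad D=N-Z .$$

Equations (5) say that $D_\alpha$ jumps from $-\frac12$ to $\frac12$ at each root of level $\alpha$. Also $D_\alpha(\pm\infty)=\varphi$.

With $\xi=e^{-|\omega|/2}$, introduce kernels through their Fourier transforms,

$$\hat K=\begin{pmatrix}\xi^2&-\xi\\-\xi&\xi^2\end{pmatrix},\qquad \hat J=1-(1+\hat K)^{-1}=\frac1{1+\xi^2+\xi^4}\begin{pmatrix}\xi^4&-\xi\\-\xi&\xi^4\end{pmatrix}.$$

Then $z=L(\Theta_1,0)-K*N$. The density $\rho=(1-J)*(\Theta_1',0)$ has components

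$$\rho_{1,2}(\lambda)=\frac1{\sqrt3\,(2\cosh\kappa\lambda\mp1)},\qquad\kappa=\frac{2\pi}3 .$$

The rows of $\hat J(0)$ sum to zero. With $u=N-L\int_0^\lambda\rho$, we obtain the exact relations

$$D=u+K*u+\varphi,\qquad u=D-J*D-\varphi,\qquad Z'=L\rho-J'*D.\tag{9}$$

The kernel $J$ is smooth. The cusp of $\hat J$ at $\omega=0$ gives $J^{(m)}=O(|\lambda|^{-2-m})$. Since $\sum_{\alpha\alpha'}\hat J_{\alpha\alpha'}=-|\omega|+O(\omega^2)$, we have

$$\sum_{\alpha\alpha'}J'_{\alpha\alpha'}(\lambda)\sim-\frac2{\pi\lambda^3}.\tag{10}$$

We also need

$$\beta:=\|J_{11}\|_1+\|J_{12}\|_1<1.$$

The first norm is $1/3$, because $J_{11}=\Theta_2'*\rho_2\ge0$. For the second, use Carlson's inequality $\|f\|_1^2\le\|\hat f\|_2\|\hat f'\|_2$. Differentiation shows that $|\hat J_{12}'|\le|\hat J_{12}|/2$, so

$$\|J_{12}\|_1^2\le\int_0^1\frac{dx}{(1+x+x^2)^2}=\frac{2\pi}{9\sqrt3}<\frac49 .$$

Let ${\rm Var}_+f$ be the total increase of $f$, maximized over components. If $f$ has equal limits at $\pm\infty$, then ${\rm Var}_+(J*f)\le\beta\,{\rm Var}_+f$. We use this to prove:

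> $M:=\sup|D_\alpha|$ is bounded uniformly in $L$.

First we show that $V:=\max_\alpha\int\max(-Z_\alpha',0)\,d\lambda$ is at most $CM$. Choose $C_0$ with $|J'*D|\le C_0M$, and let $\mathcal T=\{\lambda:L\rho_2\le C_0M\}$. By (9), $Z_\alpha$ increases outside $\mathcal T$, and $\mathcal T$ contains at most $CM$ roots. Consequently ${\rm Var}_+(D1_{\mathcal T})\le V+CM$. The rest of $D$ contributes at most $CM\int|\lambda J'|$ to $\int_{\mathcal T}|J'*D|$. Hence $V\le\beta V+CM$, and so $V\le CM$.

Now split $D=B+E$, where $B$ is $D$ clipped to $[-\frac12,\frac12]$. The excess $E$ vanishes at the roots and at infinity, and ${\rm Var}_+E\le V$.

Any such splitting with $|B|\le A$ can be improved. The function $\tilde D=D-J*B$ has derivative $-L\rho+(J*E)'$ between roots. At the roots and at infinity it is bounded by $\frac12+\beta A$. Take as the new $E$ the excess of $\tilde D$ over this bound. Then

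$${\rm Var}_+E_{\rm new}\le\beta\,{\rm Var}_+E,\qquad|B_{\rm new}|\le\tfrac12+2\beta A .$$

After $i$ steps, $M\le2^i+\beta^iCM$. Choosing $i$ with $C\beta^i\le1/2$ proves the bound.

The bound has two consequences. Put $\ell=\kappa^{-1}\ln L$.

**The bulk.** For $|\lambda|\le\ell-C$, Eq. (9) shows that $Z_\alpha'$ is comparable to $e^{\kappa(\ell-|\lambda|)}$, and that higher derivatives are no larger in order of magnitude. There $D_\alpha$ is an exact sawtooth function of $Z_\alpha$, with period one and mean zero. Integrating by parts in $Z_\alpha$, once and twice respectively, gives

$$\Big|\int_0^\lambda D\Big|\le Ce^{-\kappa(\ell-|\lambda|)}\quad(|\lambda|\le\ell),\qquad\int f\cdot D=O(\ell/L^2).\tag{11}$$

The second estimate holds whenever $f$, $f'$ and $f''$ are $O(e^{-2\kappa|\lambda|})$.

**The tails.** Since $u$ is bounded, only $O(1)$ roots lie beyond $\ell$. Suppose the largest exceeded $\ell$ by a diverging amount. Then some group of $m_\alpha$ roots on level $\alpha$ would lie above a diverging gap in $(\ell,\infty)$ that contains no root.

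The midpoint value of $D_\alpha$ vanishes at each root. Sum the first relation in (9) over the group. The group's own steps in $u$ contribute $-h$, and the rest of $u$ contributes $o(1)$. This yields (8) up to $o(1)$, which is impossible. The negative side is excluded in the same way.

Hence all roots satisfy $|\lambda|\le\ell+C$, and (9) gives

$$D_\alpha(x\ell)\to\varphi\qquad\text{for each }|x|>1.\tag{12}$$

## VII. The finite-size expansion

We have $\Lambda(\varphi)=|t(-1)|$. At $v=-1$ the first term of (6) vanishes, and the ratio of the other two is $e^{-2\pi iD_2(0)}$. Therefore

$$\ln\Lambda=\sum_jf_0(\lambda_{2j})+\ln|2\cos\pi D_2(0)|,\qquad f_0(\lambda)=\tfrac12\ln(1+\lambda^{-2}).$$

If zero is a root, work at $v=-1+i\delta$ and let $\delta\to0$. The estimates below are uniform in small $\delta$.

By (9), the sum equals $LS-{\rm PV}\!\int\varepsilon'\cdot D$. Here $S=\int f_0\rho_2$ is the bulk entropy, which is independent of $\varphi$, and $\varepsilon=(1-J)*(0,f_0)$. Using $\hat f_0=\pi(1-\xi^2)/|\omega|$ gives

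$$\varepsilon_1=\frac12\ln\frac{2\cosh\kappa\lambda+2}{2\cosh\kappa\lambda-1},\qquad\varepsilon_2=\frac12\ln\frac{2\cosh\kappa\lambda+1}{2\cosh\kappa\lambda-2}.$$

Let $\chi$ be smooth and odd, equal to 1 for $\lambda\ge1$. Let $\chi_0$ be a smooth cutoff of compact support, equal to 1 near zero. Then

$$-\varepsilon'=\sqrt3\,\pi\,\chi\rho+(0,\chi_0/\lambda)+f,$$

where $f$ satisfies the condition in (11).

The singular term cancels the logarithm in $\ln\Lambda$. To see this, change variables to $s=Z_2(\lambda)-Z_2(0)$. Then

$$\chi_0\,\frac{d\lambda}{\lambda}=\Big[\frac1s+\frac1Lf_1\Big(\frac sL\Big)\Big]ds,$$

where $f_1$ decays at infinity and $\int|f_1''|\le C$. Two integrations by parts show that $f_1$ contributes $O(L^{-2})$. The Fourier series of the sawtooth gives

$${\rm PV}\!\int D_2\,\frac{ds}s=\sum_{m\ge1}\frac{(-1)^m}m\cos2\pi mD_2(0)=-\ln|2\cos\pi D_2(0)| .$$

We are left with

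$$\ln\Lambda=LS+\frac{\sqrt3\,\pi}LX+O(\ell/L^2),\qquad X=\int\chi\,D\cdot(Z'+J'*D).\tag{13}$$

The first part of $X$ is elementary. Between roots, $D_\alpha Z_\alpha'=-\frac12(D_\alpha^2)'$, and $D_\alpha^2$ is continuous across roots. On the support of $\chi'$, the function $D_\alpha^2$ oscillates about the mean $1/12$ with period $O(1/L)$. Hence

$$\int\chi\,D\cdot Z'=-2\varphi^2+\frac12\int\chi'|D|^2=\frac16-2\varphi^2+O(1/L).\tag{14}$$

For the second part, cut $\chi$ off at large $|\lambda|$ and use the fact that $J'$ is odd and symmetric as a matrix. As the cutoff is removed, its contribution is proportional to the sum of the entries of $\hat J(0)$, which is zero. The second part therefore equals

$$I=\frac12\iint[\chi(\lambda)-\chi(\lambda')]\,D(\lambda)\cdot J'(\lambda-\lambda')D(\lambda')\,d\lambda\,d\lambda' .$$

The kernel $[\chi(\lambda)-\chi(\lambda')]J'(\lambda-\lambda')$ and its $\lambda$-derivative have $L^1$ norm $O((1+|\lambda|)^{-2})$ in $\lambda'$. Integration by parts with the first estimate in (11) then shows that the regions $|\lambda|\le\ell$ and $|\lambda'|\le\ell$ contribute $O(\ell^{-2})$.

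In the remaining region, $\lambda$ and $\lambda'$ lie in opposite tails. Rescale both by $\ell$. Equations (10) and (12), with dominated convergence, give

$$I=-\frac{4\varphi^2}{\pi\ell}\int_1^\infty\!\!\int_1^\infty\frac{dx\,dx'}{(x+x')^3}+o(1/\ell)=-\frac{\varphi^2}{\pi\ell}+o(1/\ell).\tag{15}$$

Combining (13)–(15) with $\pi\ell=\frac32\ln L$, we obtain for $0\le\varphi\le1/3$

$$\ln\Lambda(\varphi)=LS+\frac{\sqrt3\,\pi}L\left[\frac16-2\varphi^2\Big(1+\frac1{3\ln L}\Big)+o\Big(\frac1{\ln L}\Big)\right].\tag{16}$$

The constant $1/6$ is $c/12$ for the known central charge $c=2$ [6]. Inserting $\varphi=0$ and $\varphi=1/3$ into (3) and (4) proves (2).

The case $L=3$ provides a check by hand:

| $\varphi$ | Level-1 roots | Level-2 root | $\Lambda(\varphi)$ |
|---|---|---|---|
| $0$ | $\pm12^{-1/2}$ | $0$ | $4$ |
| $1/3$ | $\frac12\pm12^{-1/4}$ | $1$ | $1+\sqrt3$ |

Thus $\Delta_3=(\sqrt3/\pi)\ln[4/(1+\sqrt3)]\approx0.210$, in agreement with the width-3 entry of Ref. [1].

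## VIII. Summary and other directions

The entropic scaling dimension of a fractional vortex in the honeycomb array, measured on the cylinder, is exactly $2/9$. The correction in (2) is positive and decays only logarithmically. The estimates $0.210$, $0.231$, $0.235$ of Ref. [1] increase past $2/9$, and (2) shows that this sequence must eventually turn around and approach $2/9$ from above. The result supplies the entropic half of the total dimension $2/9+2/9$ used in the scaling argument of Ref. [1].

Several questions lie outside the proof. The planar law $p(r)\sim r^{-4/9}$, up to logarithms, follows from (2) only if conformal invariance is assumed. We have also made no claim about positive temperature, where bound vortex pairs perturb the ground-state ensemble.

Finally, the reduction in Section III uses the fact that there are only two vortices. Three marked faces can absorb all of the curvature in Euler's formula, and the argument then fails. Whether correlations of three or more vortices are those of the $SU(3)$ orbifold proposed in Ref. [1] is not settled here.
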